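# Two-point tests for weighted composition operators on Lipschitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short elementary proofs of the main results of Abbar, Coine and Petitjean on weighted composition operators over arbitrary metric spaces: the characterization of boundedness, the metric characterization of compactness, and the equivalence of compactness and weak compactness. The idea is to order each pair of points by the size of the weight. The compactness criterion then becomes two limits, whose necessity follows by testing against tent functions on disjoint balls. We also correct a constant and supply a missing case in the original statements.

## 1. Results and previous work

Let $M,N$ be pointed metric spaces and let $\mathbb K=\mathbb R$ or $\mathbb C$. The space $\operatorname{Lip}_0(N)$ consists of the Lipschitz functions $N\to\mathbb K$ vanishing at $0$, normed by the Lipschitz constant. The free space $\mathcal F(N)$ is the closed span of the evaluations $\delta_p$ in its dual. We use the basic facts
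$$\delta_0=0,\qquad \|\delta_p-\delta_q\|=d(p,q),\qquad \mathcal F(N)^*=\operatorname{Lip}_0(N).$$
Completing $N$ changes neither space, so we assume that $N$ is complete. Write $\rho(p)=d(p,0)$.

Let $f:M\to N$ and $w:M\to\mathbb K$ be arbitrary maps with $f(0)=0$ or $w(0)=0$. Put
$$Wg=w\cdot(g\circ f),\qquad T\delta_x=w(x)\delta_{f(x)}.$$
To a *pair* $(x,y)$, always of distinct points of $M$, associate
$$a=\frac{w(x)}{d(x,y)},\quad b=\frac{w(y)}{d(x,y)},\quad p=f(x),\quad q=f(y),\quad \gamma=a\delta_p-b\delta_q.$$
For a sequence of pairs we write $a_n,b_n$, and so on. Let $\Gamma$ be the set of all the vectors $\gamma$. For $g\in\operatorname{Lip}_0(N)$ we have $Wg(0)=0$ and
$$\frac{Wg(x)-Wg(y)}{d(x,y)}=\langle g,\gamma\rangle. \tag{1}$$

Call a pair *oriented* if $|a|\ge|b|$. Any pair can be oriented by exchanging its points, which only changes the sign of $\gamma$. The two terms of
$$\gamma=b(\delta_p-\delta_q)+(a-b)(\delta_p-\delta_0) \tag{2}$$
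have norms
$$S=|b|\,d(p,q),\qquad R=|a-b|\,\rho(p).$$
Say that a sequence in $N\times N$ *escapes* if no subsequence converges to a point off the diagonal.

**Theorem 1 (compactness).** *Suppose that $T:\mathcal F(M)\to\mathcal F(N)$ is bounded, so that $T^*=W$. The following are equivalent.*

- (a) *$T$ and $W$ are compact.*
- (b) *$T$ or $W$ is weakly compact.*
- (c) *The identity of $\ell_1$ does not factor through $T$.*
- (d) *For every sequence of oriented pairs, $S_n\to0$ if $(p_n,q_n)$ escapes, and $R_n\to0$ if $(p_n,0)$ escapes.*

For boundedness we use the quantities of [1], defined for all pairs:
$$A(x,y)=|a\rho(p)-b\rho(q)|,\qquad B(x,y)=|(a-b)\rho(p)+b\,d(p,q)|,$$
$$\sigma=d(p,q)\big(|a|\mathbf 1_{\rho(p)\ge\rho(q)}+|b|\mathbf 1_{\rho(q)\ge\rho(p)}\big),\qquad \tau=|a-b|\min(\rho(p),\rho(q)).$$

**Theorem 2 (boundedness).** *The following are equivalent.*

- (i) *$T$ extends to a bounded operator $\mathcal F(M)\to\mathcal F(N)$.*
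- (ii) *$W$ is a bounded operator $\operatorname{Lip}_0(N)\to\operatorname{Lip}_0(M)$.*
- (iii) *$W$ maps $\operatorname{Lip}_0(N)$ into $\operatorname{Lip}_0(M)$.*
- (iv) *The map $x\mapsto w(x)\delta_{f(x)}$ is Lipschitz.*
- (v) *$K:=\max(\sup A,\sup B)$ is finite.*
- (vi) *$\sigma$ and $\tau$ are bounded.*

*In that case $T^*=W$ and $K\le\|T\|=\|W\|\le\kappa K$, where $\kappa=1$ for real scalars and $\kappa=\sqrt3$ for complex scalars. These values of $\kappa$ are optimal.*

### Previous work

Golbaharan and Mahyar found criterion (vi), and a compactness criterion under a total boundedness assumption (see [1, Theorems 3.3 and 4.6]). Abbar, Coine and Petitjean treated $w=1$ in [2]. For general weights they gave the equivalences of Theorem 2, the equivalence (a)⇔(b), and a five-case compactness criterion [1, Theorem 3.3, Corollary 4.2, Theorem A.1].

Their compactness proofs use the theory of supports in complex free spaces. They also use [2, Theorem C]: a weakly convergent sequence whose supports have bounded cardinality converges in norm. That theorem is itself substantial, and goes back to work of Albiac and Kalton. The criterion then comes from a case analysis on the coefficients and on the support of the limit.

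The strongest later result I know is due to Lemay [3]. He showed that a noncompact $T$ fixes a complemented copy of $\ell_1$, which is (c)⇒(a). His proof also uses [2, Theorem C], together with Rosenthal's $\ell_1$ theorem, an isomorphic reduction to bounded metric spaces, and a four-case construction of biorthogonal functions.

### What is new

- **The proof.** Sections 2 and 3 prove Theorem 1 without any of those tools. The only theorems they invoke are those of Arzelà–Ascoli and Schauder.
- **The criterion (d).** It replaces the five cases, which we recover from it in Section 5.
- **Two corrections.** The complex norm estimate is stated in [1] as $K/\sqrt2\le\|W\|\le\sqrt2K$. The upper bound is false, and $\sqrt3$ is the best constant. Also, the five conditions of [1, Theorem A.1] are necessary, but they are sufficient only when a sixth is added. We give a counterexample for each point.

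All references to [1] are to the arXiv text of April 2023. I have not compared it with the journal version.

Constructing complemented copies of $\ell_1$ from disjointly supported Lipschitz functions is a standard idea; see [3, 4, 5]. Working with $\Gamma$ follows [1]. No result of these papers is used below.

## 2. Two lemmas

For $z\in N$ and $0<r\le\rho(z)$, define the *tent*
$$h_{z,r}=\max(r-d(\cdot,z),0).$$
It lies in the unit ball of $\operatorname{Lip}_0(N)$ and vanishes outside the open ball $U(z,r)$.

**Lemma 3.** *For an oriented pair and $0<r\le\rho(z)$:*

1. *if $z\in\{p,q\}$ and $r\le d(p,q)$, then $|\langle h_{z,r},\gamma\rangle|\ge r|b|$;*
2. *if $z=p$, then $|\langle h_{z,r},\gamma\rangle|\ge r|a-b|/2$.*

*Proof.* In the first case the value is $ra$ or $-rb$. In the second it is $r(a-tb)$ for some $t\in[0,1]$. Since $|a|\ge|b|$, we have $|a-tb|\ge(1-t)|b|$. Hence
$$|a-b|\le|a-tb|+(1-t)|b|\le2|a-tb|.\qquad\square$$

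Apply part 1 with $r=d(p,q)/2$ at whichever of $p,q$ is farther from $0$, and part 2 with $r=\rho(p)$. For oriented pairs this gives
$$\tfrac12\max(S,R)\le\|\gamma\|\le S+R. \tag{3}$$
If one of these radii is zero, the corresponding bound is trivial.

Because of the orientation, part 1 works at *either* of $p,q$. So the next lemma is free to choose the centre.

**Lemma 4.** *Suppose that $(p_n,q_n)\in N\times N$ escapes and $d_n:=d(p_n,q_n)>0$. After passing to a subsequence, there are $\theta\in(0,1]$ and $z_n\in\{p_n,q_n\}$ such that the balls $U(z_n,\theta d_n)$ are pairwise disjoint and do not contain $0$.*

*Proof.* We may assume that $(d_n)$ is bounded or tends to infinity.

Suppose first that $(d_n)$ is bounded and one of $(p_n),(q_n)$ is not totally bounded. That sequence has an $\eta$-separated subsequence $(z_n)$ for some $\eta>0$. The balls are disjoint as soon as $\theta\sup d_n\le\eta/2$.

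Otherwise we choose a point $o$ as follows. If $d_n\to\infty$, put $o=0$. If $(d_n)$ is bounded, we may assume that both $(p_n)$ and $(q_n)$ converge. They have a common limit $o$, because $(p_n,q_n)$ escapes.

Let $z_n$ be whichever of $p_n,q_n$ is farther from $o$, and put $t_n=d(z_n,o)\ge d_n/2$. Then
$$U(z_n,d_n/4)\subset\{z:\ t_n/2<d(z,o)<3t_n/2\}.$$
The positive numbers $t_n$ tend to $\infty$ or to $0$, so a subsequence of these annuli is pairwise disjoint.

In both cases at most one ball contains $0$. Discard it. $\square$

## 3. Proof of Theorem 1

**(a)⇒(b)** is trivial.

**(b)⇒(c).** If the identity of $\ell_1$ factors through $T$, then the identity of $\ell_\infty$ factors through $T^*=W$. Neither space is reflexive, so neither operator is weakly compact.

**(c)⇒(d).** Suppose that (d) fails. Then there are $\varepsilon>0$ and oriented pairs $(x_n,y_n)$ such that either

- $(p_n,q_n)$ escapes and $S_n\ge\varepsilon$ for all $n$, or
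- $(p_n,0)$ escapes and $R_n\ge\varepsilon$ for all $n$.

Apply Lemma 4 to the escaping sequence, obtaining disjoint balls $U_n$ with centres $z_n$. In the second case $z_n=p_n$, since $0\notin U_n$. Let $h_n$ be the tent on $U_n$. In both cases Lemma 3 shows that $\lambda_n:=\langle h_n,\gamma_n\rangle$ satisfies $|\lambda_n|\ge\theta\varepsilon/2$.

Write $\{p_n,q_n\}=\{z_n,z_n'\}$. We can pass to a subsequence in which $z_n'\notin U_k$ whenever $n\ne k$. Indeed, if some $U_k$ contains $z_n'$ for infinitely many $n$, keep just those indices $n\neq k$. Otherwise each index conflicts with only finitely many others, since each $z_n'$ lies in at most one ball, and we choose the indices successively. Now
$$\langle h_k,\gamma_n\rangle=0\qquad(k\ne n).$$

A finite sum $\sum s_kh_k$ with $|s_k|\le1$ is $2$-Lipschitz, because any two points lie in at most two of the balls. Thus $\sum_k|\langle h_k,\mu\rangle|\le2\|\mu\|$ for $\mu\in\mathcal F(N)$. We therefore have bounded operators $V:\ell_1\to\mathcal F(M)$ and $Q:\mathcal F(N)\to\ell_1$ given by
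$$Ve_n=\frac{\delta_{x_n}-\delta_{y_n}}{d(x_n,y_n)},\qquad Q\mu=\big(\lambda_k^{-1}\langle h_k,\mu\rangle\big)_k.$$
They satisfy $QTVe_n=Q\gamma_n=e_n$, so (c) fails.

**(d)⇒(a).** Take a sequence of oriented pairs. Each $\gamma_n$ is the image under $T$ of a unit vector, so $S_n,R_n\le2\|T\|$ by (3).

If $(p_n,q_n)$ escapes, the first term of (2) tends to zero. If not, then along a subsequence $p_n$ and $q_n$ converge to distinct points. Along it $|b_n|=S_n/d(p_n,q_n)$ is eventually bounded, so the first term has a convergent subsequence. The same argument, applied to $(p_n,0)$ and $a_n-b_n$, gives a further subsequence on which the second term converges. Hence $\overline\Gamma$ is compact.

The unit ball of $\operatorname{Lip}_0(N)$ is a bounded equicontinuous family of functions on $\overline\Gamma$. By (1), $\|Wg\|$ is the supremum norm of $g$ on $\overline\Gamma$. So $W$ is compact by Arzelà–Ascoli, and $T$ is compact by Schauder's theorem. $\square$

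## 4. Proof of Theorem 2

**(i)–(iv).** Condition (iv) says that $\Gamma$ is bounded. By (1), so does (ii), and $\|W\|=\sup_\Gamma\|\gamma\|$. Condition (iii) says that $\Gamma$ is pointwise bounded on $\operatorname{Lip}_0(N)$. This is equivalent by the uniform boundedness principle.

If (ii) holds, then $W^*\delta_x=w(x)\delta_{f(x)}$, so $W^*$ restricts to the operator required in (i). If (i) holds, testing on each $\delta_x$ gives $T^*=W$, and hence (ii).

**(vi).** The quantities $\sigma,\tau,\|\gamma\|$ are symmetric in $x,y$, so assume $\rho(p)\ge\rho(q)$. The identity $\gamma=a(\delta_p-\delta_q)+(a-b)\delta_q$ gives
$$\|\gamma\|\le\sigma+\tau,\qquad \tau\le\|\gamma\|+\sigma.$$
Testing against the tent of radius $d(p,q)/2$ at $p$, and also at $q$ if $\rho(p)=\rho(q)$, gives $\sigma\le4\|\gamma\|$. (If $p=q$, then $\sigma=0$.) So (vi) also says that $\Gamma$ is bounded.

**(v) and the norm.** Put $L=\max\{A(x,y),B(x,y),B(y,x)\}$. It suffices to prove
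$$L\le\|\gamma\|\le\kappa L. \tag{4}$$
The real case is a known formula, quoted in the proof of [1, Lemma 3.1]. We prove both cases.

Set $(z_1,z_2,z_3)=(p,q,0)$ and $(c_1,c_2,c_3)=(a,-b,b-a)$. Then $\sum c_i=0$ and $\gamma=\sum c_i\delta_{z_i}$. Below, $\{i,j,k\}=\{1,2,3\}$ and $d_{ij}=d(z_i,z_j)$. Define
$$L_i=\langle d(z_i,\cdot)-\rho(z_i),\gamma\rangle=c_jd_{ij}+c_kd_{ik}.$$
The numbers $|L_1|,|L_2|,|L_3|$ are $B(x,y),B(y,x),A(x,y)$. The test functions are $1$-Lipschitz, so $L\le\|\gamma\|$.

On the other hand, $\gamma=c_j(\delta_{z_j}-\delta_{z_i})+c_k(\delta_{z_k}-\delta_{z_i})$, so
$$\|\gamma\|\le|c_j|d_{ij}+|c_k|d_{ik}. \tag{5}$$
The right side equals $|L_i|$ if $c_j,c_k$ are real with the same sign, or if one of them is zero. This settles the real case, and the complex case with a zero coefficient.

Among three nonzero complex numbers, some two $c_j,c_k$ make an angle at most $2\pi/3$. Projecting on their bisector bounds the right side of (5) by $2|L_i|$. This proves (4) with constant $2$, and hence all the equivalences.

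**The optimal complex constant.** This refinement is not needed elsewhere. Assume that all $c_i\ne0$. By the triangle inequality we can write $d_{ij}=l_i+l_j$ with $l_i\ge0$. Choose $t_1,t_2,t_3\in\mathbb C$ with
$$c_1=t_2-t_3,\qquad c_2=t_3-t_1,\qquad c_3=t_1-t_2.$$
Translate them so that $\sum|t_i|$ is minimal, which puts the Fermat point of the triangle at the origin. If no $t_i$ is zero, minimality makes the unit vectors $t_i/|t_i|$ sum to zero. If one is zero, the other two unit vectors have a sum of modulus at most $1$. So any two nonzero $t_i$ make an angle at least $2\pi/3$, and
$$|c_i|^2\ge|t_j|^2+|t_j||t_k|+|t_k|^2\ge\tfrac34(|t_j|+|t_k|)^2.$$
Since $\gamma=t_1(\delta_{z_3}-\delta_{z_2})+t_2(\delta_{z_1}-\delta_{z_3})+t_3(\delta_{z_2}-\delta_{z_1})$, we get
$$\|\gamma\|\le\sum_i l_i(|t_j|+|t_k|)\le\frac2{\sqrt3}\sum_i l_i|c_i|.$$

Next, $\sum c_i=0$ gives $L_j+L_k=2l_ic_i$. Put $u_i=\overline{c_i}/|c_i|$, and let $\alpha_i\in[0,\pi]$ be the angle between $c_j$ and $c_k$. The $\alpha_i$ are the exterior angles of a possibly flat triangle, so they sum to $2\pi$. By concavity of the cosine on $[0,\pi/2]$,
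$$\sum_i l_i|c_i|=\frac12\sum_iL_i(u_j+u_k)\le L\sum_i\cos\frac{\alpha_i}2\le\frac32L.$$
Hence $\|\gamma\|\le\sqrt3L$.

For sharpness, let $M=N=\{0,x,y\}$ with all nonzero distances equal to $1$. Take $f=\mathrm{id}$, $w(0)=0$, $w(x)=1$ and $w(y)=e^{i\pi/3}$. Every value of $A$ and $B$ is $1$, so $K=1$. The function $g=w$ has Lipschitz constant $1$, whereas
$$\|Wg\|\ge|1-e^{2\pi i/3}|=\sqrt3.\qquad\square$$

## 5. The earlier compactness criteria

We now derive the criteria of [1] from (d). Throughout this section $T$ is bounded.

Write $s_n\to *$ if $s_n$ converges to a nonzero scalar, and $s_n\to\infty$ if $|s_n|\to\infty$. Let (Z) be the statement that $A(x_n,y_n)$, $B(x_n,y_n)$ and $B(y_n,x_n)$ tend to zero. By (4), it means that $\|\gamma_n\|\to0$.

**Corollary 5.** *$T$ and $W$ are compact if and only if every sequence of pairs satisfies the following implications.*

| Row | Hypothesis | Conclusion |
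|---|---|---|
| 1 | $a_n\to*$ and $b_n\to*$ | (Z), or along a subsequence $p_n$ and $q_n$ converge |
| 2 | $a_n\to*$, and $b_n\to0$ or $\infty$ | (Z), or along a subsequence $p_n$ converges and $b_n\rho(q_n)\to0$ |
| 3 | $a_n,b_n\to0$ | (Z) |
| 4 | $a_n,b_n\to\infty$, and $a_n-b_n\to0$ or $\infty$ | (Z) |
| 5 | $a_n,b_n\to\infty$ and $a_n-b_n\to*$ | (Z), or along a subsequence $p_n,q_n$ have a common limit and $b_nd(p_n,q_n)\to0$ |
| 6 | $a_n\to\infty$ and $b_n\to0$ | (Z) |

Rows 1–5 are the conditions of [1, Theorem A.1].

*Proof.* Since the sequence is arbitrary, we may add the mirror images of rows 2 and 6, obtained by exchanging $x_n$ and $y_n$. The other rows are invariant under this exchange. For row 5 this holds because its second alternative gives $(a_n-b_n)d(p_n,q_n)\to0$. The hypotheses are mutually exclusive and pass to subsequences, and every sequence has a subsequence satisfying one of them.

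*Sufficiency.* In each row the conclusion gives a convergent subsequence of $(\gamma_n)$; for row 5 use (2). So $\overline\Gamma$ is compact, and the operators are compact as in Section 3.

*Necessity.* Assume (d), and take a sequence that satisfies one of the hypotheses but not (Z). After extracting and exchanging, the pairs are oriented, $\inf\|\gamma_n\|>0$, and the bounded sequences $(S_n)$ and $(R_n)$ converge. By (d), after a further extraction:

- either $S_n\to0$, or $p_n,q_n$ converge and $b_n\to*$;
- either $R_n\to0$, or $p_n$ converges and $a_n-b_n\to*$.

By (3), $S_n$ and $R_n$ do not both tend to zero. In particular $p_n$ converges. There are three possibilities.

If $b_n\to0$, then $S_n\to0$, so $a_n-b_n\to*$. We are in row 2, and $|b_n|\rho(q_n)\le S_n+|b_n|\rho(p_n)\to0$.

If $b_n\to\infty$, then again $S_n\to0$ and $a_n-b_n\to*$. We are in row 5, and $d(p_n,q_n)=S_n/|b_n|\to0$.

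If $b_n\to*$, then $q_n$ converges, to the limit of $p_n$ in case $S_n\to0$. If $a_n\to*$, this is the conclusion of row 1. Otherwise $a_n\to\infty$, so $R_n\to0$ and hence $a_n\rho(p_n)\to0$. This is the conclusion of the mirror image of row 2. $\square$

**Row 6 cannot be omitted.** Let $t_n=(n!)^2$, $M=\{0\}\cup\{t_n:n\ge1\}\subset\mathbb R$ and $N=[0,1]$. Put
$$f(0)=w(0)=0,\qquad f(t_n)=1/n,\qquad w(t_n)=nt_n.$$
For a pair $x=t_n>y$ we have $y\le x/4$ and $y\le x/n^2$. Therefore
$$\|\gamma\|\le\frac{x+y}{x-y}\le\frac53,\qquad a\ge n,\qquad 0\le b\le\frac4{3n}.$$
So $T$ is bounded. It is not compact, since the pairs $(t_n,0)$ have $R_n=1$ while $(1/n,0)$ escapes.

Yet rows 1–5 hold. A sequence containing infinitely many different pairs has a subsequence satisfying the hypothesis of row 6 or its mirror image, so it satisfies none of the other hypotheses. A sequence containing finitely many different pairs cannot satisfy the hypotheses of rows 3–5. For rows 1 and 2, a constant subsequence gives the conclusion.

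Finally, we recover the criterion of Golbaharan and Mahyar in the form of [1, Theorem 4.6].

**Corollary 6.** *Suppose that $E=f(\{w\ne0\})$ is totally bounded. Then $T$ and $W$ are compact if and only if $\sigma\to0$ as $d(p,q)\to0$, and $\tau\to0$ as $\min(\rho(p),\rho(q))\to0$.*

*Proof.* By symmetry it suffices to consider oriented pairs. If $S\ne0$ then $p,q\in E$, and if $R\ne0$ then $p\in E$. So (d) says that $S\to0$ as $d(p,q)\to0$, and $R\to0$ as $\rho(p)\to0$.

Assume this. Then $|a_n-b_n|s_n\to0$ whenever $s_n\to0$ and $0\le s_n\le2\rho(p_n)$. Indeed, on subsequences where $\rho(p_n)\to0$ it is at most $2R_n\to0$. On those where $\rho(p_n)$ is bounded away from zero, $a_n-b_n$ is bounded. Both required limits follow, since
$$\sigma\le2S+|a-b|\,d(p,q),\qquad \tau=|a-b|\min(\rho(p),\rho(q)).$$

Conversely, $S\le\sigma$ gives the limit for $S$. If $\rho(p)\le\rho(q)$, then $R=\tau$. Otherwise $d(p,q)\le2\rho(p)$ and $R\le2\|\gamma\|\le2(\sigma+\tau)$. In both cases $R\to0$ as $\rho(p)\to0$. $\square$
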